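\documentclass[envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\FA}{\mathbf{F}}
\newcommand{\IFA}{\mathbf{IF}}

\begin{document}

\title{Frobenius Algebras Do Not Distribute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Duncan and Dunne introduced a PROP of two interacting Frobenius
  algebras with phases, and argued that it does not come from a
  distributive law between its two halves.  We prove this from one
  snake equation, with no normal forms, phases or models.  The proof
  shows more: between two PROPs of Frobenius algebras there is no
  distributive law at all.  It also closes a gap in the original
  argument.  We add a short proof of the companion theorem that
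  interacting Frobenius algebras are Hopf, with exact scalars and with
  the converse for an arbitrary antipode.
\end{abstract}

\section{Introduction}

A quantum observable can be described by a Frobenius algebra, and two
strongly complementary observables by Frobenius algebras which
together form a bialgebra.  This is the algebraic core of the
\textsc{zx}-calculus \cite{CD}.  Closely related equations present the
theory of linear relations, which Bonchi, Soboci\'nski and Zanasi
\cite{BSZ} built from two Hopf algebras using Lack's distributive laws
of PROPs \cite{Lack}.

Can the quantum theory be built in the same way from its two
observables?  To study this question Duncan and Dunne \cite{DD}
defined the PROP $\FA G$ of a Frobenius algebra with phase group $G$,
and a quotient $\IFA(G,H)$ of $\FA G+\FA H$ in which the two algebras
interact.  Their answer \cite[Thm.~8.7]{DD}, announced in their
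introduction as the principal result, is the following.

\begin{quote}
  \textbf{Main theorem.} \emph{No distributive law of PROPs
  $\FA G;\FA H\to\FA H;\FA G$ gives rise to $\IFA(G,H)$.}
\end{quote}

Their argument, the only earlier one we know, uses a spider theorem
with phases, a ring of internal integers, a criterion for such an
integer to be unitary, and a finite dimensional counter-model.  Here
we count wires instead.  In a composite PROP every arrow has two
layers, and the number of wires between them is an invariant of the
arrow.  Bending a wire changes that number.

Section~\ref{sec:two} contains this proof, and depends only on the
definitions in Section~\ref{sec:background}.
Section~\ref{sec:interacting} treats the other headline result of
\cite{DD}, the Hopf theorem of its title.  One direction of that
theorem is already a short classical computation, which we reproduce
and do not claim to improve; our addition there is the full converse.
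Section~\ref{sec:conclusions} compares the arguments.

\section{Background}
\label{sec:background}

Monoidal categories are strict, $\sigma$ is the symmetry, and $gh$
means $h$ followed by $g$.  Inside a tensor product, $1$ is the
identity on one wire.  A \emph{PROP} is a symmetric monoidal category
whose objects are the natural numbers, with addition as tensor.

We use distributive laws in the sense of Lack \cite{Lack}, as do
\cite{DD}; see also \cite[\S2.2]{BSZ}.  For PROPs $\bS$ and $\bT$, let
$(\bS;\bT)(n,n')$ be the set of pairs
\[
  n \xrightarrow{\;h\in\bS\;} k \xrightarrow{\;g\in\bT\;} n' ,
\]
where $(\pi h,g)$ is identified with $(h,g\pi)$ for each permutation
$\pi$ of $k$.  A \emph{distributive law} $\bT;\bS\to\bS;\bT$ makes
$\bS;\bT$ a PROP, in such a way that $h\mapsto[h,\id]$ and
$g\mapsto[\id,g]$ are morphisms of PROPs and $[h,g]$ is the composite
$gh$.  We need nothing else about distributive laws.

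\begin{definition}
  The \emph{width} of an arrow $[h,g]$ of $\bS;\bT$ is its middle
  object $k$.  This is well defined because permuting wires does not
  change their number.
\end{definition}

A \emph{Frobenius algebra} is a commutative monoid $(m,u)$ and a
cocommutative comonoid $(\delta,\epsilon)$ on one object, such that
\[
  (m\ot1)(1\ot\delta)=\delta m=(1\ot m)(\delta\ot1),
  \qquad m\delta=\id .
\]
In a $\dagger$-category we also require $\delta=m^\dagger$ and
$\epsilon=u^\dagger$.  The maps $d=\delta u$ and $e=\epsilon m$ are
invariant under $\sigma$, and satisfy the \emph{snake equation}
\begin{equation}\label{eq:snake}\tag{S}
  (e\ot1)(1\ot d)=\id ,
\end{equation}
since the left side equals $(\epsilon\ot1)\delta m(1\ot u)$.

For an abelian group $G$, the $\dagger$-PROP $\FA G$ is generated by a
Frobenius algebra on the object $1$ and a group $G$ of \emph{phases},
that is, unitaries $\alpha$ with $\alpha m=m(\alpha\ot1)$.  The phases
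will play no part.

\section{Two Frobenius Algebras}
\label{sec:two}

\begin{theorem}\label{thm:nogo}
  Let $\bS$ be a PROP with arrows $d:0\to2$ and $e:2\to0$ satisfying
  \eqref{eq:snake}, and let $\bT$ be a PROP with an arrow $u:0\to1$.
  Then there is no distributive law $\bT;\bS\to\bS;\bT$.
\end{theorem}
\begin{proof}
  Suppose there is one, and work in $\bS;\bT$.  Factor the arrow
  $e(u\ot1):1\to0$ as $gh$, with $h:1\to k$ in $\bS$ and $g:k\to0$ in
  $\bT$.  By \eqref{eq:snake},
  \[
    u=(e\ot1)(u\ot d)=(gh\ot1)\,d
     =\underbrace{(g\ot1)}_{\text{in }\bT}\;
      \underbrace{(h\ot1)\,d}_{\text{in }\bS}\, ,
  \]
  so $u$ has width $k+1$.  But $u=[\id_0,u]$ has width $0$. \qed
\end{proof}

\begin{corollary}[Main theorem]\label{cor:main}
  For all abelian groups $G$ and $H$, there is no distributive law
  $\FA G;\FA H\to\FA H;\FA G$.  In particular, none gives rise to
  $\IFA(G,H)$.
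\end{corollary}
\begin{proof}
  Take $\bS=\FA H$ with its $d$ and $e$, and $\bT=\FA G$ with its
  unit. \qed
\end{proof}

\begin{remark}
  The equations defining $\IFA(G,H)$ were not used, so the conclusion
  holds for any other choice of interaction.  It holds for trivial $G$
  and $H$, and for either order of the factors.  It also holds if the
  permutations are replaced by a larger common sub-PROP, as in
  \cite[\S4]{BSZ}, provided that its arrows all have the form
  $k\to k$.
\end{remark}

\section{Interacting Frobenius Algebras}
\label{sec:interacting}

Let $A$ be an object of a $\dagger$-symmetric monoidal category
carrying a \emph{green} Frobenius algebra $(m,u,\delta,\epsilon)$ and
a \emph{red} one $(\mu,\eta,\Delta,\lambda)$.  Write $d_g,e_g$ and
$d_r,e_r$ for their maps $d,e$.  Put $z=\epsilon\eta$, so that
$z^\dagger=\lambda u$.  Scalars are mostly suppressed in \cite{DD}; we
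keep them.

\begin{definition}
  $A$ is a \emph{Frobenius bialgebra} if
  \begin{align}
    \delta\mu&=z\,(\mu\ot\mu)(1\ot\sigma\ot1)(\delta\ot\delta),
      \label{eq:B1}\tag{B1}\\
    z\,\delta\eta&=\eta\ot\eta, \label{eq:B2}\tag{B2}\\
    z\,\epsilon\mu&=\epsilon\ot\epsilon. \label{eq:B3}\tag{B3}
  \end{align}
  It is \emph{Hopf} if it has an \emph{antipode}, that is, a map
  $S:A\to A$ with
  \begin{equation}\label{eq:H}\tag{H}
    z^2\,\mu(S\ot1)\delta=\eta\epsilon .
  \end{equation}
\end{definition}

The candidate antipode is $s=(e_r\ot1)(1\ot d_g)$, and the interaction
condition of \cite{DD} is
\begin{equation}\label{eq:plus}\tag{+}
  (\lambda\ot1)d_g=\eta,\qquad e_r(1\ot u)=\epsilon .
\end{equation}
The left sides are $s\eta$ and $\epsilon s$, so \eqref{eq:plus} says
that $s\eta=\eta$ and $\epsilon s=\epsilon$.  The $\dagger$-PROP
$\IFA(G,H)$ is the quotient of $\FA G+\FA H$ by (B1)--(B3) and
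\eqref{eq:plus}, with $\FA G$ green and $\FA H$ red.

We do not assume $z$ invertible.  However \eqref{eq:B1} shows that
$\id_A=(\epsilon\ot1)\delta\mu(\eta\ot1)$ is a multiple of $z$, so $z$
can be cancelled from equations between arrows into or out of $A$.

\begin{theorem}[{\cite[Thm.~6.4]{DD}}]\label{thm:hopf}
  In a Frobenius bialgebra, $s$ is an antipode if and only if
  \eqref{eq:plus} holds.
\end{theorem}
\begin{proof}
  Assume \eqref{eq:plus}.  Associativity, \eqref{eq:plus} and
  \eqref{eq:B3} give
  \[
    z\,e_r\bigl(1\ot\mu(1\ot u)\bigr)=z\,e_r(\mu\ot u)
    =z\,\epsilon\mu=\epsilon\ot\epsilon=e_r(1\ot u\epsilon).
  \]
  Removing $e_r$ with the snake equation, we get
  \begin{equation}\label{eq:I}\tag{I}
    z\,\mu(1\ot u)=u\epsilon .
  \end{equation}
  Now use in turn commutativity, \eqref{eq:B1}, \eqref{eq:I} and
  \eqref{eq:plus}:
  \begin{align*}
    z^2\mu(s\ot1)\delta
    &=z^2(e_r\ot\mu)(1\ot\sigma\ot1)(\delta\ot d_g)\\
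    &=z\,(\lambda\ot1)\,\delta\mu\,(1\ot u)
     =(\lambda\ot1)\,\delta u\,\epsilon=\eta\epsilon .
  \end{align*}
  Conversely, suppose $s$ satisfies \eqref{eq:H}.  Precomposing with
  $\eta$ gives $z\,s\eta=z\,\eta$ by \eqref{eq:B2}, and postcomposing
  with $\epsilon$ gives $z\,\epsilon s=z\,\epsilon$ by \eqref{eq:B3}.
  Cancel $z$. \qed
\end{proof}

The converse can be read more strongly, as saying that the existence
of \emph{any} antipode forces \eqref{eq:plus}.  This reading follows
from the invariance of the trace.

\begin{lemma}\label{lem:trace}
  Let $(m,u,\delta,\epsilon)$ be a Frobenius algebra on $X$.  If
  $f:X\to X$ is invertible and $\delta f=(f\ot f)\delta$, then $fu=u$.
\end{lemma}
\begin{proof}
  For $\phi:X\to X\ot X$ put $\tr(\phi)=(e\ot1)(1\ot\phi)d$.  Sliding
  $f$ round the loop gives $\tr(\phi f)=\tr((f\ot1)\phi)$.  The
  Frobenius law gives $(e\ot1)(1\ot\delta)=m$, so
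  $\tr(\delta)=m\delta u=u$.  Hence
  \[
    fu=\tr\bigl((1\ot f)\delta\bigr)
      =\tr\bigl((f^{-1}\ot1)\delta f\bigr)=\tr(\delta)=u .
    \tag*{\qed}
  \]
\end{proof}

\begin{theorem}\label{thm:converse}
  If a Frobenius bialgebra is Hopf, then \eqref{eq:plus} holds up to
  scalars:
  \[
    z\,s\eta=z^\dagger\eta,\qquad z\,\epsilon s=z^\dagger\epsilon .
  \]
  Consequently \eqref{eq:plus} holds exactly if and only if $A$ is
  Hopf and $z=z^\dagger$.
\end{theorem}
\begin{proof}
  Give $A\ot A$ the tensor square of the green Frobenius algebra, and
  let $V=(1\ot z\mu)(\delta\ot1)$.  The map $\delta$ preserves
  comultiplication by cocommutativity, and $z\mu$ does by
  \eqref{eq:B1}; hence so does $V$.  If $S$ is an antipode then $V$
  has inverse $(1\ot z\mu)(1\ot S\ot1)(\delta\ot1)$, because both
  composites equal
  \[
    (1\ot\mu)\bigl(1\ot z^2\mu(S\ot1)\delta\ot1\bigr)(\delta\ot1)
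    =\id .
  \]
  By Lemma~\ref{lem:trace}, $V(u\ot u)=u\ot u$.  Applying
  $1\ot\lambda$ gives $z\,(1\ot\epsilon s)d_g=z^\dagger u$, and
  bending the output with $e_g$ gives
  $z\,\epsilon s=z^\dagger\epsilon$.  Reversing all arrows and
  exchanging the colours preserves the hypotheses, as well as $s$, $z$
  and $\lambda u$; this yields the other equation.

  If $z=z^\dagger$ we cancel $z$ to obtain \eqref{eq:plus}.
  Conversely \eqref{eq:plus} makes $A$ Hopf by
  Theorem~\ref{thm:hopf}, and applying $\epsilon$ to its first
  equation gives $z^\dagger=z$. \qed
\end{proof}

\begin{example}
  On $\mathbb{C}^D$, with basis indexed by $\mathbb{Z}_D$, fix a unit
  complex number $\omega$ and put
  \[
    \delta|a\rangle=|a,a\rangle,\qquad
    \mu|a,b\rangle=\omega D^{-1/2}|a+b\rangle,\qquad
    \eta=\bar\omega D^{1/2}|0\rangle .
  \]
  This is a Frobenius bialgebra with antipode
  $|a\rangle\mapsto|{-a}\rangle$ and $z=\bar\omega D^{1/2}$.  It
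  satisfies \eqref{eq:plus} only for $\omega=\pm1$, so the condition
  $z=z^\dagger$ is needed once scalars are kept.  The standard model
  is $\omega=1$.
\end{example}

\section{Conclusions and future work}
\label{sec:conclusions}

What prevents two Frobenius algebras from being composed is the
self-duality that either one already provides.  How they interact is
irrelevant.

\paragraph{Comparison to the original proof.}
The argument in \cite{DD} aims to show that a green phase followed by
a red phase cannot be rewritten as a red arrow followed by a green
one.  It replaces each of the two new layers by a single spider, which
is justified only if those layers are connected.  This gap cannot be
filled: Proposition~\ref{prop:factor} shows that \emph{every} arrow of
$\IFA(G,H)$ can be so rewritten.  Thus the main theorem cannot be
strengthened to say that factorisations do not exist.  What fails is
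their uniqueness, and in $\IFA(G,H)$ this is visible in the axioms.
The adjoint of the second equation of \eqref{eq:plus} reads
$u=(1\ot\epsilon)d_r$, which equates factorisations through $0$ and
through $2$.

\paragraph{Comparison to other work.}
The link between distributive laws and unique factorisation is due to
Rosebrugh and Wood \cite{RW} and, for PROPs, to Lack \cite{Lack}.  The
closest earlier idea is in \cite[\S4]{BSZ}, where pullbacks of
matrices fail to give a law in Lack's sense because they are not
unique up to permutation.  There the remedy is to allow all
isomorphisms in the middle, which cannot help when the middle objects
differ.  Comfort \cite{Comfort} meets a different obstruction for
fragments of the \textsc{zx}-calculus.  We have not seen
Theorem~\ref{thm:nogo} stated before.

The passage from the integral equation \eqref{eq:I} to an antipode
goes back to Larson and Sweedler \cite{LS}, and diagrammatic versions
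appear in \cite{CD,DD}; see \cite{ColD} for the non-commutative
theory.  Theorem~\ref{thm:converse} is not proved in \cite{DD}, but
its ingredients are known: $V$ is the fusion operator \cite{Street},
and obtaining integrals as traces is a standard device
\cite{Kuperberg,KR}.

\paragraph{Further work.}
Theorem~\ref{thm:nogo} concerns the decomposition by colour.  It does
not exclude building $\IFA(G,H)$ in several stages from smaller
pieces, as \cite{BSZ,Comfort} do for related theories.

\begin{thebibliography}{11}
\small

\bibitem{BSZ} F.~Bonchi, P.~Soboci\'nski, F.~Zanasi.
  Interacting Hopf algebras.
  \emph{J. Pure Appl. Algebra} 221 (2017). arXiv:1403.7048.

\bibitem{CD} B.~Coecke, R.~Duncan.
  Interacting quantum observables: categorical algebra and
  diagrammatics. \emph{New J. Phys.} 13 (2011), 043016.

\bibitem{ColD} J.~Collins, R.~Duncan.
  Hopf-Frobenius algebras and a simpler Drinfeld double.
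  QPL 2019. arXiv:1905.00797.

\bibitem{Comfort} C.~Comfort.
  Distributive laws, spans and the ZX-calculus. arXiv:2102.04386.

\bibitem{DD} R.~Duncan, K.~Dunne.
  Interacting Frobenius algebras are Hopf. LICS 2016.
  Numbering follows arXiv:1601.04964.

\bibitem{KR} L.~H.~Kauffman, D.~E.~Radford.
  On two proofs for the existence and uniqueness of integrals for
  finite-dimensional Hopf algebras. arXiv:math/9911081.

\bibitem{Kuperberg} G.~Kuperberg.
  Involutory Hopf algebras and 3-manifold invariants.
  \emph{Internat. J. Math.} 2 (1991), 41--66.

\bibitem{Lack} S.~Lack.
  Composing PROPs. \emph{Theory Appl. Categ.} 13 (2004), 147--163.

\bibitem{LS} R.~G.~Larson, M.~E.~Sweedler.
  An associative orthogonal bilinear form for Hopf algebras.
  \emph{Amer. J. Math.} 91 (1969), 75--94.

\bibitem{RW} R.~Rosebrugh, R.~J.~Wood.
  Distributive laws and factorization.
  \emph{J. Pure Appl. Algebra} 175 (2002), 327--353.

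\bibitem{Street} R.~Street.
  Fusion operators and cocycloids in monoidal categories.
  \emph{Appl. Categ. Structures} 6 (1998), 177--191.

\end{thebibliography}

\appendix

\section{Factorisations Exist}

The following is used only for the comparison in
Section~\ref{sec:conclusions}.

\begin{proposition}\label{prop:factor}
  Every arrow of $\IFA(G,H)$ is a red arrow followed by a green arrow.
\end{proposition}
\begin{proof}
  We first recall why $s$ is an involution.  Use Sweedler notation as
  shorthand for string diagrams: $\delta x=x_1\ot x_2$,
  $d_g=u_1\ot u_2$, and juxtaposition denotes $\mu$.  Thus
  $s(x)=\lambda(xu_1)\,u_2$.  Applying $\delta$ to \eqref{eq:I} and
  using \eqref{eq:B1} gives
  $z^2\,x_1u_1\ot x_2u_2=\epsilon(x)\,u_1\ot u_2$.  By this and
  \eqref{eq:H},
  \[
    u_1\ot s(x)u_2=z^2\,x_1u_1\ot s(x_3)x_2u_2=xu_1\ot u_2 .
  \]
  Applying $1\ot\lambda$ and \eqref{eq:plus} gives $s(s(x))=x$.

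  By the snake equations, the inverse of $s$ is
  $t=(e_g\ot1)(1\ot d_r)$.  Hence
  \[
    \id=tt=(e_g\ot e_g\ot1)(1\ot d_r\ot d_r).
  \]
  Taking $l$ copies and reordering wires, we obtain
  $\id_l=(a\ot\id_l)(\id_l\ot b)$ with $a:4l\to0$ green and
  $b:0\to4l$ red.  For green $g:n\to l$ and red $h:l\to n'$, inserting
  this identity between them gives
  \[
    hg=\bigl(a(g\ot\id_{3l})\ot\id_{n'}\bigr)
       \bigl(\id_n\ot(\id_{3l}\ot h)b\bigr),
  \]
  which is a red arrow followed by a green one.  Every arrow is a
  composite of red and green arrows, so repeating this exchange proves
  the claim. \qed
\end{proof}

\end{document}
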